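\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exple}{Example}

\begin{document}

\title{On the convergence of option prices in exponential L\'evy models: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cawston and Vostrikova showed that prices of path-dependent options of linear
growth are continuous in the risk-neutral characteristics of an exponential
L\'evy model. Their proof rests on the Wiener--Hopf factorisation. We prove the
same theorem by applying Doob's $L^2$ inequality once, after taking the square
root of the price.
\end{abstract}

\section{Introduction and main result}

The parameters of an exponential L\'evy model are estimated from market data
and are revised when new data arrive. One would like option prices to be stable
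under such revisions. For bounded continuous payoffs this is a matter of
convergence in law. Many payoffs, however, are only dominated by the maximum of
the price, and one must then control the tails of these maxima uniformly along a
sequence of models. Cawston and Vostrikova \cite[Theorem 1]{CV} achieved this
with no assumption on moments of the price beyond the first. The purpose of this
note is to give a simpler proof of their theorem.

The setting is as follows. Fix a truncation function $h$, that is, a bounded
continuous function with $h(x)=x$ near $0$. For $n\geq 1$, let $X^n$ be a L\'evy
process under $P^n$ with drift $b_n$, Gaussian coefficient $c_n$ and L\'evy
measure $\nu_n$. The $n$-th market consists of a stock and a bond,
$$S^n_t=S^n_0e^{X^n_t},\qquad B^n_t=e^{r_nt}.$$
Options are priced with a measure $Q^n$, equivalent to $P^n$, under which
$\tilde S^n=S^n/B^n$ is a martingale and $X^n$ is still a L\'evy process. If
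$(\beta^n,Y^n)$ are the Girsanov parameters of $Q^n$, then under $Q^n$ the
Gaussian coefficient of $X^n$ is $c_n$ and its L\'evy measure is
$Y^n(x)\nu_n(dx)$ (cf.\ \cite[Theorem III.3.24]{JS}). The limiting model
satisfies the same assumptions and is denoted by the same letters without the
index $n$.

A payoff with maturity $T>0$ is a continuous function $g$ on the Skorokhod space
$D[0,T]$ such that, for some positive constants $A$ and $B$,
\begin{equation}\label{growth}
|g(y)|\leq A\sup_{0\leq t\leq T}|y_t|+B,\qquad y\in D[0,T].
\end{equation}
Its prices are $\mathbb C^n_T=E_{Q^n}[g(\tilde S^n)]$ and
$\mathbb C_T=E_Q[g(\tilde S)]$.

\begin{theorem}[Cawston and Vostrikova]\label{main}
Suppose that
\begin{enumerate}
\item $S^n_0\to S_0$;
\item $\displaystyle c_n+\int_{\mathbb R^*}h^2(x)Y^n(x)\nu_n(dx)\to
c+\int_{\mathbb R^*}h^2(x)Y(x)\nu(dx)$;
\item for every bounded continuous $f$ with $f(x)=o(x)$ as $x\to0$,
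$$\int_{\mathbb R^*}(e^x-1)f(x)Y^n(x)\nu_n(dx)\to
\int_{\mathbb R^*}(e^x-1)f(x)Y(x)\nu(dx).$$
\end{enumerate}
Then $\mathbb C^n_T\to\mathbb C_T$ for every continuous $g$ satisfying
(\ref{growth}).
\end{theorem}

\begin{rem}
We have made explicit three conventions which the proof in \cite{CV} also uses.
Bonds start at $1$; otherwise condition 1 must be read for the discounted
initial prices. The growth bound applies to $|g|$, which is automatic for
non-negative payoffs and cannot be dispensed with (Example \ref{ex}). Finally,
$h$ is continuous; other truncation functions are treated in Remark \ref{trunc}.
\end{rem}

The difficulty in Theorem \ref{main} is the uniform integrability of the maxima
$\sup_{t\leq T}\tilde S^n_t$. In \cite[Lemmas 2 and 3]{CV}, the only earlier
proof known to us, the probability spaces are enlarged by an independent
exponential time. The Wiener--Hopf factorisation at that time is extended to the
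boundary point $z=1$, the limit is taken in the factor given by the infimum, and
the result is carried back to the fixed time $T$. Lemma \ref{doob} below
replaces all these steps. We also shorten the proof of convergence in law: one
identity for the characteristic exponent takes the place of the three-condition
criterion for infinitely divisible laws.

The device behind Lemma \ref{doob} is classical. Normalising the square root of
a product of independent factors and applying Doob's $L^2$ inequality is the
martingale proof of Kakutani's theorem (see \cite{K} and \cite[\S14.12]{W}). It
is also standard to subtract a constant before using a maximal inequality.
Engl\"ander \cite{E} gives related Doob-type inequalities for exponentials of
processes with independent increments. For a single L\'evy process, the
integrability of the maximum is well known and can be proved by a first-passage
argument (see \cite[Theorem 25.18]{Sa}, and \cite{BKS} with its references). Our
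contribution is the observation that the square-root argument controls the tails
of all the maxima at once under conditions 1--3.

\section{Proof of Theorem \ref{main}}

Replacing $X^n_t$ by $X^n_t-r_nt$ and $X_t$ by $X_t-rt$ changes only the drifts,
which do not occur in conditions 1--3. We may therefore take $r_n=r=0$. From now
on $X^n$ is considered under $Q^n$ and $X$ under $Q$, so that $e^{X^n_t}$ and
$e^{X_t}$ have mean $1$ for all $t$.

Besides the L\'evy--Khintchine formula and L\'evy's continuity theorem, we use
three textbook facts. The proof in \cite{CV} also relies on the first two.
\begin{itemize}
\item[(a)] If $X^n$, $X$ are L\'evy processes and $X^n_1\to X_1$ in law, then
$X^n\to X$ in law in $D[0,T]$ (\cite{Sk}, \cite[Corollary VII.3.6]{JS}).
\item[(b)] Let $\xi_n\to\xi$ in law. If $(\xi_n)$ is uniformly integrable, then
$\xi$ is integrable and $E\xi_n\to E\xi$. Conversely, if $\xi_n$, $\xi$ are
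non-negative and integrable and $E\xi_n\to E\xi$, then $(\xi_n)$ is uniformly
integrable (\cite[Theorems 3.5 and 3.6]{B}).
\item[(c)] A non-negative right-continuous submartingale $V$ satisfies Doob's
inequality $E[\sup_{t\leq T}V_t^2]\leq 4E[V_T^2]$ (\cite[Theorem II.1.7]{RY}).
\end{itemize}

\begin{lemma}\label{law}
Under conditions 2 and 3, $X^n\to X$ in law in $D[0,T]$.
\end{lemma}

\begin{proof}
Let $\gamma_n$ be the drift of $X^n$ under $Q^n$ and put $\mu_n=Y^n\nu_n$. For
$z\in i\mathbb R$ we have $E_{Q^n}[e^{zX^n_1}]=e^{\psi_n(z)}$, where
$$\psi_n(z)=\gamma_nz+\frac{c_n}2z^2+\int_{\mathbb R^*}\big(e^{zx}-1-zh(x)\big)\mu_n(dx).$$
Since $e^{X^n_1}$ is integrable, this formula also holds at $z=1$
(\cite[Theorem 25.17]{Sa}), and so $\psi_n(1)=0$. Subtracting $z\psi_n(1)$
removes the drift:
\begin{equation}\label{psi}
\psi_n(z)=\frac{z^2-z}2\Big(c_n+\int_{\mathbb R^*}h^2(x)\mu_n(dx)\Big)
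+\int_{\mathbb R^*}(e^x-1)f_z(x)\mu_n(dx),
\end{equation}
where $f_z(0)=0$ and, for $x\neq0$,
$$f_z(x)=\frac{e^{zx}-1-\frac12(z^2-z)h^2(x)}{e^x-1}-z.$$
Fix $z\in i\mathbb R$. The numerator is bounded and continuous, and equals
$z(e^x-1)+O(|x|^3)$ near $0$. Hence $f_z$ is bounded, continuous and $O(x^2)$ at
$0$. By condition 2, and condition 3 for the real and imaginary parts of $f_z$,
the right-hand side of (\ref{psi}) converges to the same expression for $X$.
Thus $X^n_1\to X_1$ in law, and (a) applies.
\end{proof}

\begin{lemma}\label{doob}
Let $L$ be a c\`adl\`ag process with independent increments such that $L_0=0$
and $E[e^{L_t}]=1$ for $t\leq T$. Set
$$M=\sup_{t\leq T}e^{L_t},\qquad \rho=E[e^{L_T/2}],\qquad Z=e^{L_T}/\rho^2.$$
Then, for every $k>0$,
\begin{equation}\label{tail}
E\big[M\,I_{\{M>4k^2\}}\big]\leq 16\,E\big[Z\,I_{\{Z>k^2\}}\big].
\end{equation}
\end{lemma}

\begin{proof}
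The variables $e^{L_t/2}$ have norm $1$ in $L^2$, so their mean is at most $1$
and is right-continuous in $t$. By independence of the increments,
$$N_t=e^{L_t/2}\big/E[e^{L_t/2}]$$
is a right-continuous martingale in the filtration of $L$, with
$N_t\geq e^{L_t/2}$ and $N_T^2=Z$. Hence $V=(N-k)^+$ is a submartingale. On
$\{M>4k^2\}$ we have $\sqrt M\leq2(\sqrt M-k)\leq2\sup_{t\leq T}V_t$, and (c)
gives
\[
E\big[M\,I_{\{M>4k^2\}}\big]\leq4E\big[\sup_{t\leq T}V_t^2\big]
\leq16E[V_T^2]\leq16E\big[Z\,I_{\{Z>k^2\}}\big].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $M_n$, $\rho_n$, $Z_n$ as in Lemma \ref{doob} with $L=X^n$. By Lemma
\ref{law}, $e^{X^n_T}\to e^{X_T}$ in law. All these variables have mean $1$, so
they are uniformly integrable by (b). So are their square roots, whence
$\rho_n\to E_Q[e^{X_T/2}]>0$. It follows that $(Z_n)$ is uniformly integrable,
and by (\ref{tail}) so is $(M_n)$.

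The map $(s,y)\mapsto g(se^y)$ is continuous on $\mathbb R\times D[0,T]$, so
condition 1 and Lemma \ref{law} give $g(S^n)\to g(S)$ in law. These variables
are uniformly integrable because $|g(S^n)|\leq AS^n_0M_n+B$. By (b),
$\mathbb C^n_T\to\mathbb C_T$.
\end{proof}

The proof is now complete. The following example shows why Doob's inequalities
cannot simply be applied to $S^n$ itself.

\begin{exple}\label{ex}
Take $Q^n=P^n$, $Q=P$, $S^n_0=S_0=1$, $c_n=c=1$, $\nu=0$ and
$\nu_n=n^{-1/2}e^{-n}\delta_n$, where $\delta_n$ is the unit mass at $n$. The
drifts are fixed by the martingale property. Conditions 1--3 hold, and for all
real $z$,
$$E_{Q^n}[(S^n_T)^z]=e^{T\psi_n(z)},\qquad
\psi_n(z)=\frac{z^2-z}2+\frac{e^{zn}-1-z(e^n-1)}{\sqrt n\,e^n}.$$
Therefore
$$E_{Q^n}[S^n_T\ln S^n_T]=T\psi_n'(1)
=T\Big(\frac12+\frac{n-1+e^{-n}}{\sqrt n}\Big)\to\infty,$$
and $(S^n_T)$ is bounded neither in $L\log L$ nor in any $L^p$ with $p>1$. In
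particular, for $g(y)=-y_T^2$ we get $\mathbb C^n_T\to-\infty$ while
$\mathbb C_T=-e^T$. For signed payoffs, an upper bound on $g$ alone is thus not
sufficient.
\end{exple}

\begin{rem}\label{trunc}
Theorem \ref{main} remains true if $h$ is only continuous $\nu$-almost
everywhere, for instance if $h(x)=xI_{\{|x|\leq1\}}$ and $\nu(\{-1,1\})=0$.
Indeed, let $h_0$ be a continuous truncation function, and let
$\chi:\mathbb R\to[0,1]$ be continuous, zero near $0$ and equal to $1$ on
$\{h\neq h_0\}$. Condition 3, applied to $f(x)=\chi(x)\varphi(x)/(e^x-1)$ with
$\varphi$ bounded and continuous, says that the finite measures $\chi Y^n\nu_n$
converge weakly to $\chi Y\nu$. The integrals of $h^2-h_0^2$ then converge, so
condition 2 for $h$ implies condition 2 for $h_0$.

Some continuity of $h$ is needed. For $h(x)=xI_{\{|x|\leq1\}}$, conditions 1--3
hold with $S^n_0=S_0=1$, $(c_n,Y^n\nu_n)=(1,\delta_{1+1/n})$ and
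$(c,Y\nu)=(0,\delta_1)$, but for $g(y)=|y_T|^{1/2}$ one finds
$\mathbb C^n_T\to e^{-T/8}\,\mathbb C_T$.
\end{rem}

\begin{rem}
Stationarity of the increments was used only in Lemma \ref{law}. Suppose that
the $X^n$ are any processes satisfying the assumptions of Lemma \ref{doob}, that
they converge in law in $D[0,T]$ to a process $X$ with $E_Q[e^{X_T}]=1$, and
that $S^n_0\to S_0$. The same proof gives $\mathbb C^n_T\to\mathbb C_T$ for
every continuous $g$ satisfying (\ref{growth}). This covers models with
time-dependent parameters, as well as binomial approximations.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BKS} D. Berger, F. K\"uhn and R.L. Schilling, L\'evy processes,
generalized moments and uniform integrability, \emph{Probab. Math. Statist.}
42 (2022); arXiv:2102.09004.

\bibitem{B} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed.,
Wiley, 1999.

\bibitem{CV} S. Cawston and L. Vostrikova, On continuity properties for option
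prices in exponential L\'evy models, \emph{Theory Probab. Appl.} 54 (2010),
588--608. Numbering and descriptions refer to arXiv:0904.3274.

\bibitem{E} J. Engl\"ander, A generalization of the submartingale property:
maximal inequality and applications to various stochastic processes,
\emph{J. Theoret. Probab.} 33 (2020); arXiv:1805.07700.

\bibitem{JS} J. Jacod and A.N. Shiryaev, \emph{Limit Theorems for Stochastic
Processes}, Springer, 1987.

\bibitem{K} S. Kakutani, On equivalence of infinite product measures,
\emph{Ann. of Math.} 49 (1948), 214--224.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian
Motion}, 3rd ed., Springer, 1999.

\bibitem{Sa} K. Sato, \emph{L\'evy Processes and Infinitely Divisible
Distributions}, Cambridge University Press, 1999.

\bibitem{Sk} A.V. Skorokhod, Limit theorems for stochastic processes with
independent increments, \emph{Teor. Veroyatnost. i Primenen.} 2 (1957),
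145--177.

\bibitem{W} D. Williams, \emph{Probability with Martingales}, Cambridge
University Press, 1991.

\end{thebibliography}

\end{document}
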